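\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\te}{\vartheta}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\bS}{\mathbf S}
\newcommand{\bV}{\mathbf V}
\newcommand{\bU}{\mathbf U}
\newcommand{\bJ}{\mathbf J}
\newcommand{\K}{\mathsf K}
\newcommand{\T}{\mathsf T}
\newcommand{\ee}{\mathsf e}
\newcommand{\g}{\mathsf g}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\io}{\int_\Omega}
\newcommand{\wt}{\widetilde}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{#1.}}
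\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Strong solutions for phase transitions and damage]{Global strong well-posedness of a thermodynamically consistent PDE system for phase transitions and damage in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rocca and Rossi constructed ``entropic'' solutions to a system for phase transitions and damage in thermoviscoelastic materials, for heat conductivities growing like $\te^\kappa$ with $\kappa>1$. We prove that, in three dimensions and for regular data of any size, the system has a unique global strong solution, with bounded temperature, as soon as $\kappa>1/5$. This is the whole range in which the kinetic energy is subcritical. Without thermal expansion every $\kappa\ge0$ is allowed, including Fourier's law. Moreover, for such data and every $\kappa\geq0$, all entropic solutions are strong, and there is at most one. The results cover both reversible and unidirectional evolution, with the degenerate $p$-Laplacian and nonsmooth potentials.
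\end{abstract}
\maketitle

\noindent\textbf{AMS subject classification:} 35D35, 35A02, 74F05, 74A45.

\section{\bf Introduction}

This paper is concerned with the system
\begin{align}
&\te_t+\chi_t\te+\rho\te\dive\uu_t-\dive(\K(\te)\nabla\te)=g+a(\chi)\eps(\uu_t):\mathbb V\eps(\uu_t)+|\chi_t|^2,\label{heat}\\
&\uu_{tt}-\dive\big(a(\chi)\mathbb V\eps(\uu_t)+b(\chi)\mathbb E\eps(\uu)-\rho\te\mathbf 1\big)=\mathbf f,\label{mom}\\
&\chi_t+\mu\,\partial I_{(-\infty,0]}(\chi_t)-\dive(|\nabla\chi|^{p-2}\nabla\chi)+W'(\chi)\ni\te-\tfrac12b'(\chi)\eps(\uu):\mathbb E\eps(\uu)\label{flow}
\end{align}
in $Q=\Omega\times(0,T)$, where $\Omega\subset\mathbb R^3$, with the conditions
\begin{equation}\label{bc}
\K(\te)\partial_n\te=h,\quad \uu=0,\quad\partial_n\chi=0\quad\text{on }\partial\Omega,\qquad(\te,\uu,\uu_t,\chi)(0)=(\te_0,\uu_0,\vv_0,\chi_0).
\end{equation}
It belongs to \textsc{Fr\'emond}'s theory \cite{Fr}. The unknowns are the absolute temperature $\te$, the displacement $\uu$, and a phase or damage parameter $\chi$. The constant $\rho$ measures thermal expansion. The evolution of $\chi$ is reversible for $\mu=0$ and unidirectional for $\mu=1$.

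\step{The ``entropic'' theory and related work}
\textsc{Rocca} and \textsc{Rossi} \cite[Theorems 1 and 2]{RR} proved global existence for $p>3$ and $\K(\te)\simeq1+\te^\kappa$ with $\kappa>1$. Following \cite{FPR}, they replace \eqref{heat} by an entropy inequality and a total energy inequality. For $\mu=1$ they also replace \eqref{flow} by two inequalities, as in \cite{HK}. They leave open both uniqueness and the regularity needed to recover \eqref{heat} pointwise. Their approach was extended to phase separation in \cite{HKRR}.

For related damage models, strong solutions were obtained locally in time in \cite{BB} and, in the isothermal case, in \cite{LRR}. Weak-strong uniqueness is proved in \cite{LRR} for the isothermal system with $p=2$ and smooth $W$, and in \cite{LRS} for a phase-field model without displacement.

If $\chi$ is constant, \eqref{heat}--\eqref{mom} is Kelvin--Voigt thermoviscoelasticity with constant heat capacity. For that system with $\kappa=0$, \textsc{Winkler} \cite{Wi} has recently constructed generalized solutions, which in three dimensions may carry a defect measure. The global regular solutions of \cite{PZ} require a heat capacity that grows with $\te$. We know of no earlier large-data result on global regularity or uniqueness for \eqref{heat}--\eqref{bc} in three dimensions, for any $\kappa$.

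\step{Our results}
For regular data of any size, Theorem \ref{T1} gives a unique global strong solution if $\kappa>1/5$, or if $\rho=0$ and $\kappa\ge0$. Theorem \ref{T2} shows that every entropic solution with such data is strong and unique, whatever $\kappa\geq0$ is. Both hold for $\mu\in\{0,1\}$ and all $p>3$. Our assumptions on the regularity of the data are stronger than those of \cite{RR}. We do not prove global existence when $\rho\ne0$ and $\kappa\le1/5$; see Remark \ref{scal}.

\step{Mathematical difficulties}
To bound the temperature one needs $L^q$-estimates of $\chi_t$ for a degenerate, doubly nonlinear inclusion. We obtain them by testing \eqref{flow} with the time derivative of the function given by F.~Riesz's rising sun construction, performed in time at each point of $\Omega$.

For $\kappa\le1/3$, the $L^1$-bound on $\te$ no longer controls the quadratic heat sources. We control the viscous source through the kinetic energy. For $|\chi_t|^2$ we insert the heat equation into the rising sun inequality and use the coercivity of the $p$-Laplacian.

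For uniqueness, we have no Lipschitz estimate for the difference of two rates $\chi_t$. We show instead that the difference of the corresponding heat sources behaves, at each scale, like two derivatives of the difference of the phases. This costs one logarithm, which can be afforded as in Yudovich's argument \cite{Yu}.

\step{Plan of the paper}
Section \ref{s2} states the assumptions and results. Section \ref{s3} contains the estimates for \eqref{mom} and \eqref{flow}. Regularity is proved in Section \ref{s4}, global existence in Section \ref{s5}, and uniqueness in Section \ref{s6}. The Appendix contains a chain rule for the entropy inequality.

\section{\bf Setup and results}\label{s2}

\subsection{Preliminaries}
We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$, $L^rX$ for $L^r(0,T;X)$, and $W^{2,1}_q=W^{1,q}L^q\cap L^qW^{2,q}$. We set
\begin{gather*}
\vv=\uu_t,\qquad \ee=\tfrac12\eps(\uu):\mathbb E\eps(\uu),\qquad D=a(\chi)\eps(\vv):\mathbb V\eps(\vv)+\chi_t^2,\qquad R=g+D-\te(\chi_t+\rho\dive\vv),\\
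\Phi(\chi)=\frac1p\io|\nabla\chi|^p,\qquad\bS=|\nabla\chi|^{p-2}\nabla\chi,\qquad\langle A\chi,\varphi\rangle=\io\bS\cdot\nabla\varphi\quad(\varphi\in W^{1,p}(\Omega)).
\end{gather*}
Inequalities for $A\chi$ are meant against nonnegative test functions.

For $p>3$, the space $\mathcal X=H^1L^2\cap L^\infty W^{1,p}$ embeds into $C(\overline Q)$. If $\chi\in\mathcal X$ and $A\chi\in L^2(Q)$, then $\frac{d}{dt}\Phi(\chi)=\io\chi_tA\chi$ by \cite[Lemme 3.3]{Br}. If $\nabla\chi$ is also bounded, estimating increments from both sides by convexity gives
\begin{equation}\label{chain}
\frac d{dt}\io\frac\phi p|\nabla\chi|^p=\io\Big(\phi\chi_tA\chi-\chi_t\bS\cdot\nabla\phi+\frac{\phi_t}p|\nabla\chi|^p\Big)\qquad\text{for }\phi\in C^1(\overline Q).
\end{equation}

\subsection{Assumptions}\label{ass}
\step{Hypothesis (0)} $\Omega\subset\mathbb R^3$ is a bounded $C^3$ domain and $p>3$. The tensor $\mathbb E\in C^1(\overline\Omega)$ has the usual symmetries and is uniformly positive definite on symmetric matrices. The tensor $\mathbb V$ is a constant positive multiple of $\mathbb E$.

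\step{Hypothesis (I)} $\K$ is locally Lipschitz, and $c_0(1+\te^\kappa)\le\K(\te)\le c_1(1+\te^\kappa)$ for some $\kappa\ge0$ and $c_0,c_1>0$.

\step{Hypothesis (II)} $a\in C^1(\mathbb R)$ and $b\in C^2(\mathbb R)$ have positive infima, and $b$ is convex.

\step{Hypothesis (III)} $W=\widehat\beta+\widehat\gamma$ is bounded below. Here $\widehat\beta$ is proper, convex and lower semicontinuous, and $\widehat\gamma\in C^2(\mathbb R)$ has $\widehat\gamma''$ bounded below. We put $\beta=\partial\widehat\beta$ and $\gamma=\widehat\gamma'$.

\step{Hypothesis (IV)} If $\mu=1$, then $\widehat\beta=I_{[0,\infty)}$.

\step{Problem and Cauchy data} We assume
\begin{equation}\label{data}
\begin{gathered}
\mathbf f,g\in L^\infty(Q),\quad h\in C^1(\partial\Omega\times[0,T]),\quad g,h\ge0,\quad\uu_0,\vv_0\in W^{2,\infty}\cap H^1_0,\\
\te_0\in W^{2,\infty},\quad\min\te_0>0,\quad\K(\te_0)\partial_n\te_0=h(0),\\
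\chi_0\in W^{1,p},\quad A\chi_0\in L^\infty,\quad\xi_0\in\beta(\chi_0)\text{ for some }\xi_0\in L^\infty.
\end{gathered}
\end{equation}

\subsection{Entropic and strong solutions}
The pointwise form of \eqref{flow} is
\begin{equation}\label{pf}
\chi_t+\zeta+A\chi+\xi=F:=\te-\gamma(\chi)-b'(\chi)\ee,\qquad\xi\in\beta(\chi),
\end{equation}
where $\zeta=0$ if $\mu=0$, while $\zeta\ge0$, $\chi_t\le0$ and $\zeta\chi_t=0$ if $\mu=1$.

\begin{definition}
A \emph{strong solution} satisfies \eqref{heat}, \eqref{mom}, \eqref{bc} and \eqref{pf} almost everywhere, with
\[
\te,\vv\in W^{2,1}_q\ \text{ for all }q<\infty,\qquad\min\te>0,\qquad\nabla\chi\in C(\overline Q),\qquad\chi_t,A\chi,\xi,\zeta\in L^\infty(Q).
\]
\end{definition}
In particular, $\nabla\te$ and $\nabla\vv$ are H\"older continuous on $\overline Q$.

The next definition is that of \cite{RR}, with two changes. We keep only the inequalities that start at time $0$, and we include the lower bound on $\te$ proved there.

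\begin{definition}
An \emph{entropic solution} is a triple with
\[
\te\in L^2H^1\cap L^\infty L^1,\quad\operatorname{ess\,inf}\te>0,\quad\uu\in H^1H^2\cap W^{1,\infty}H^1_0\cap H^2L^2,\quad\chi\in\mathcal X,
\]
which satisfies \eqref{mom}, the initial conditions for $\uu,\uu_t,\chi$, and the following conditions.
\begin{itemize}
\item[-] With $L=\log\te$ and $L(0)=\log\te_0$, for a.a.\ $t$ and all Lipschitz $\varphi\ge0$,
\begin{equation}\label{ent}
\Big[\io L\varphi\Big]_0^t+\int_0^t\!\!\io\big(\K(\te)\nabla L\cdot\nabla\varphi-L\varphi_t\big)\ge\int_0^t\!\!\io\Big(\K(\te)|\nabla L|^2+\frac R\te\Big)\varphi+\int_0^t\!\!\int_{\partial\Omega}\frac{h\varphi}\te.
\end{equation}
\item[-] For a.a.\ $t$, the energy $\mathcal E=\Phi(\chi)+\io(\te+\frac12|\vv|^2+b(\chi)\ee+W(\chi))$ obeys
\begin{equation}\label{en}
\mathcal E(t)\le\mathcal E(0)+\int_0^t\!\!\io(g+\mathbf f\cdot\vv)+\int_0^t\!\!\int_{\partial\Omega}h.
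\end{equation}
\item[-] If $\mu=0$, then \eqref{pf} holds with $\xi\in L^2(Q)$. If $\mu=1$, then $\chi\ge0$, $\chi_t\le0$, and
\begin{equation}\label{wf}
A\chi\le F-\chi_t-\xi\ \text{ for a.a. }t,\qquad\Phi(\chi(t))-\Phi(\chi_0)\le\int_0^t\!\!\io(F-\chi_t)\chi_t\ \text{ for all }t,
\end{equation}
for some $\xi\in L^1(Q)$ with $\xi\in\beta(\chi)$.
\end{itemize}
\end{definition}
Strong solutions are entropic, with equality in \eqref{ent} and \eqref{en}.

\begin{theorem}[{\cite[Theorems 1 and 2]{RR}}]\label{TRR}
Under the assumptions of Section \ref{ass}, an entropic solution exists if $\kappa>1$.
\end{theorem}
We use the proportionality of $\mathbb V$ and $\mathbb E$ only through this theorem.

\subsection{Main results}
\begin{maintheorem}[Global strong solutions, $\mu\in\{0,1\}$]\label{T1}
Assume Hypotheses (0)--(IV) and \eqref{data}. Suppose that
\begin{equation}\label{range}
\kappa>\tfrac15\qquad\text{or}\qquad\rho=0.
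\end{equation}
Then, for every $T>0$, problem \eqref{heat}--\eqref{bc} has a strong solution, and it is the only entropic solution.
\end{maintheorem}

\begin{maintheorem}[Regularity and uniqueness, $\mu\in\{0,1\}$]\label{T2}
Assume Hypotheses (0)--(IV) and \eqref{data}, with any $\kappa\ge0$ and $\rho\in\mathbb R$. Then every entropic solution is strong, and there is at most one strong solution.
\end{maintheorem}

\begin{remark}[The exponent $1/5$]\label{scal}
Freeze $\chi$, and drop $\te_t$, the elastic stress and the external sources. With constant tensors and $\K=\te^\kappa$, $\kappa<1$, the remaining system is invariant under
\[
\te\mapsto\ell^{2/(1-\kappa)}\te(\ell x,\ell^2t),\qquad\vv\mapsto\ell^{(1+\kappa)/(1-\kappa)}\vv(\ell x,\ell^2t).
\]
The kinetic energy is invariant exactly for $\kappa=1/5$, and supercritical below it. This explains where our method stops. We do not claim that blow-up occurs for smaller $\kappa$.
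\end{remark}

\section{\bf Estimates for the momentum equation and the flow rule}\label{s3}

\begin{lemma}\label{Lmom}
Let $2\le q<\infty$, $1<r<\infty$ and $1<s\le p$. Every entropic solution satisfies
\begin{align}
\|\nabla\vv\|_{L^q(Q)}&\le C(1+\|\te\|_{L^q(Q)}),\label{M1}\\
\|\vv_t\|_{L^rL^s}+\|\vv\|_{L^rW^{2,s}}&\le C(1+\|\nabla\te\|_{L^rL^s}).\label{M2}
\end{align}
The constants depend on the solution only through the modulus of continuity of $\chi$ and its norm in $L^\infty W^{1,p}$. If $\nabla\chi$ is bounded, every $s\in(1,\infty)$ is allowed.
\end{lemma}
\begin{proof}
The operator $\partial_t-\dive(a(\chi)\mathbb V\eps(\cdot))$ is strongly parabolic with continuous coefficients. For its Dirichlet problem, unique solvability with the $L^qW^{1,q}$-estimate for data in divergence form is in \cite{DK}. Unique solvability with the $L^rW^{2,s}$-estimate for its principal part is in \cite{DHP}. First-order terms are perturbations, because $p>3$ gives
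\[
\||\nabla\chi||\nabla\vv|\|_s\le\delta\|\vv\|_{W^{2,s}}+C_\delta\|\vv\|_s.
\]
The elastic term is a Volterra perturbation, since $\uu=\uu_0+\int_0^t\vv$, and is handled by Gronwall's lemma.
\end{proof}

\begin{lemma}[Running maxima]\label{Lrun}
Let $\omega\in\mathcal X$ and $y\in L^2(Q)$ satisfy $A\omega\le y$ for a.a.\ $t\in(t_1,t_2)$. Let $\phi\in W^{1,p}$ with $\phi\ge\omega(t_1)$, and put $m(t)=\phi\vee\max_{[t_1,t]}\omega$. Then $m(t_2)\in W^{1,p}$ and
\[
\Phi(m(t_2))-\Phi(\phi)\le\int_{t_1}^{t_2}\!\!\io y\,m_t.
\]
Almost everywhere, either $m_t=0$ or $m_t=\omega_t>0$.
\end{lemma}
\begin{proof}
The last assertion is an elementary fact about absolutely continuous functions of $t$.

By translating uniform grids, choose nodes $t_1=s_0<\dots<s_n\le t_2$, with mesh tending to $0$ and $s_n\to t_2$, that have two properties. First, $A\omega(s_k)\le y(s_k)$ for $k\ge1$. Second, the step functions equal to $y(s_k)$ on $(s_{k-1},s_k]$ converge to $y$ in $L^2$.

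Set $m_0=\phi$ and $m_k=m_{k-1}\vee\omega(s_k)$. Convexity on the set $\{\omega(s_k)>m_{k-1}\}$ gives
\[
\Phi(m_k)-\Phi(m_{k-1})\le\langle A\omega(s_k),m_k-m_{k-1}\rangle\le\io y(s_k)(m_k-m_{k-1}).
\]
Moreover, $0\le m_k-m_{k-1}\le|\omega(s_k)-\omega(s_{k-1})|$. Hence the affine interpolants converge to $m$ uniformly, and weakly in $H^1L^2$. Sum over $k$ and use the lower semicontinuity of $\Phi$.
\end{proof}

For the rest of this section, consider an entropic solution for which \eqref{pf} holds with all terms in $L^2(Q)$. Let $\sigma=\pm1$ if $\mu=0$, and $\sigma=-1$ if $\mu=1$. For $\la>0$ and $0\le t\le\tau\le T$, define
\[
z(x,t)=\max_{t\le s\le\tau}\big\{\sigma(\chi(x,s)-\chi(x,t))-\la(s-t)\big\},\qquad O=\{z>0\},\qquad\psi=\chi+\sigma z.
\]
Then $z(\tau)=0$ and $\min\chi\le\psi\le\max\chi$. As in the rising sun lemma, almost everywhere
\[
z_t=(\la-\sigma\chi_t)1_O,\qquad\psi_t=\sigma\la\ \text{ on }O,\qquad\sigma\chi_t\le\la\ \text{ outside }O.
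\]

For $\tau=T$ we write $O=O_\la$ and $N(\la)=\|z_t\|^2_{L^2(Q)}$. The sets $O_\la$ decrease with $\la$, and $\iint_{O_\la}(\sigma\chi_t-\la)=\|z(0)\|_1\ge0$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{lev}
\la^2|O_\la|\le\|\chi_t\|^2_{L^2(Q)},\qquad(\la'-\la)^2|O_{\la'}|\le N(\la)\quad\text{for }\la'>\la.
\end{equation}
Also, $\|z(t)\|_1\le\|\chi_t\|_{L^2(Q)}|O_\la|^{1/2}$, and $z(t)$ is bounded in $C^{0,1-3/p}(\overline\Omega)$. By interpolation, there is $\delta_1=\delta_1(p)>0$ with
\begin{equation}\label{zinf}
\|z\|_{L^\infty(Q)}\le C(\|\chi\|_{\mathcal X})\,|O_\la|^{\delta_1}.
\end{equation}

We split $F=F_0-G'(x,t,\chi)$, where $G(x,t,\cdot)$ is convex. In our applications $G$ is a finite sum of terms $c_i(x,t)G_i(\cdot)$, with $c_i\in H^1L^2$, $c_i(0)\in L^\infty$ and $G_i\in C^1$. We write $G_t$ for the derivative in the explicit time variable, and put
\[
H(t)=\Phi(\psi(t))-\Phi(\chi(t))+\io\big[(\widehat\beta+G)(\psi)-(\widehat\beta+G)(\chi)\big](t).
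\]

\begin{lemma}[Rising sun inequality]\label{Lsun}
We have $z\in L^\infty(0,\tau;W^{1,p})$ and, for all $t\le\tau$,
\begin{equation}\label{sun}
\int_t^\tau\|z_t\|_2^2+\la\|z(t)\|_1+H(t)\le\int_t^\tau\!\!\io\big(|F_0z_t|+G_t(\chi)-G_t(\psi)\big).
\end{equation}
If $\la\ge\la_0:=1+\|A\chi_0+\xi_0+G'(\cdot,0,\chi_0)\|_\infty$, then $\la\|z(0)\|_1+H(0)\ge0$. At every time at which \eqref{pf} holds,
\begin{equation}\label{Hlow}
H(t)\ge c\|\nabla z(t)\|_p^p-\io(|F_0|+|\chi_t|)z(t).
\end{equation}
\end{lemma}
\begin{proof}
Multiply \eqref{pf} by $\chi_t-\psi_t=-\sigma z_t$ and integrate over $\Omega\times(t,\tau)$. We have $-\sigma\chi_tz_t=z_t^2-\la z_t$ and $\zeta(\chi_t-\psi_t)=\la\zeta1_O\ge0$.

Apply Lemma \ref{Lrun} backwards in time to $\omega=\sigma\chi-\la t$ and $\phi=\omega(\tau)$. The running maximum is $\sigma\psi-\la t$. Since $\io A\chi=0$, the chain rule gives
\[
\Phi(\psi(t))-\Phi(\chi(t))\le\int_t^\tau\!\!\io A\chi\,(\chi_t-\psi_t).
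\]

On $O$, the quantities $\psi-\chi$ and $\psi_t$ have the same sign. By convexity,
\[
G'(\chi)(\chi_t-\psi_t)\ge G'(\chi)\chi_t-G'(\psi)\psi_t,
\]
and likewise for $\xi$ and $\widehat\beta$. For fixed $x$, integrate over each component of $\{s\in(t,\tau):z(x,s)>0\}$. At every endpoint other than $t$ we have $\psi=\chi$. Summing gives \eqref{sun}.

The lower bounds for $H$ are subgradient inequalities at $\chi_0$ and at $\chi(t)$. For \eqref{Hlow} we also use the uniform convexity of $|\cdot|^p$, equation \eqref{pf}, and $-\sigma\zeta z\ge0$.
\end{proof}

\begin{proposition}\label{Pchi}
\textup{(a)} For $2<q<\infty$ we have $\|\chi_t\|_{L^q(Q)}\le C(1+\|\te\|_{L^q(Q)})$, with $C$ as in Lemma \ref{Lmom}.

\textup{(b)} If $F_t\in L^q(Q)$ for all $q<\infty$ and $F(0)\in L^\infty$, then $\chi_t\in L^\infty(Q)$.
\end{proposition}
\begin{proof}
(a) Take $G=\ee\,b(\cdot)$ and $F_0=\te-\gamma(\chi)$. Put $k=(F_0^2+|\ee_t|)^{1/2}$. By \eqref{M1}, $\|k\|_{L^q(Q)}\le C(1+\|\te\|_{L^q(Q)})$. For $\la\ge\la_0$ and $\delta>0$, \eqref{lev} and \eqref{sun} give
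\[
\la^2|O_{2\la}|\le N(\la)\le C\iint_{O_\la}k^2\le C\delta^2\la^2|O_\la|+C\iint_{\{k>\delta\la\}}k^2.
\]
Multiply by $\la^{q-3}$, integrate over a bounded interval starting at $\la_0$, and absorb the first term by taking $\delta$ small. We obtain
\[
\int_0^\infty\la^{q-1}|O_\la|\,d\la\le C(1+\|k\|_{L^q(Q)}^q).
\]
This proves (a), because $\{\sigma\chi_t>\la\}\subset O_\la$ up to a null set.

(b) Take $G(x,t,r)=-F(x,t)r$ and $F_0=0$. By \eqref{zinf}, for $\la'>\la\ge\la_0$,
\[
(\la'-\la)^2|O_{\la'}|\le\iint|F_t|z\le C|O_\la|^{1+\delta_1/2}.
\]
Stampacchia's iteration lemma shows that $|O_\la|=0$ for large $\la$.
\end{proof}

\section{\bf Regularity of entropic solutions}\label{s4}

Fix an entropic solution. Its regularity gives $F\in L^2(Q)$, $\sup_tF^-\in L^3(\Omega)$ and $R\in L^1(Q)$.

\subsection{The flow rule holds pointwise}
The following bound is of Lewy--Stampacchia type. Such bounds were used for unidirectional diffusion in \cite{AK}.

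\begin{lemma}
If $\mu=1$, then \eqref{pf} holds with all terms in $L^2(Q)$, and
\begin{equation}\label{LS}
-|A\chi_0|-\sup_tF^-\le A\chi\le(F-\chi_t)1_{\{\chi>0\}}.
\end{equation}
\end{lemma}
\begin{proof}
For the upper bound, test the first inequality in \eqref{wf} by $\varphi\min\{1,\chi/\delta\}$, where $\varphi\ge0$. Discard the nonnegative term containing $|\nabla\chi|^p/\delta$, and let $\delta\to0$.

Now fix $t$ and put $\phi=\chi(t)+\varphi$. Lemma \ref{Lrun}, applied backwards on $[0,t]$, gives
\[
\Phi(\phi\vee\chi_0)-\Phi(\phi)\le-\int_0^t\!\!\int_{\{\chi>\phi\}}(F-\chi_t)\chi_t.
\]
Add the second inequality in \eqref{wf}. Since $\int_0^t1_{\{\chi\le\phi\}}|\chi_t|\le\varphi$ and $0\le\phi\vee\chi_0-\chi_0\le\varphi$, we get
\[
\Phi(\chi(t))-\Phi(\chi(t)+\varphi)\le\io\big(|A\chi_0|+\sup_tF^-\big)\varphi.
\]
Replacing $\varphi$ by $\delta\varphi$ and letting $\delta\to0$ proves the lower bound.

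Thus $y=F-\chi_t-A\chi\in L^2(Q)$, and $y\ge0$ on $\{\chi>0\}$. In particular $y\chi_t\le0$. The chain rule and \eqref{wf} give $\iint y\chi_t\ge0$, so $y\chi_t=0$. Take $\zeta=y^+$ and $\xi=-y^-$.
\end{proof}

\subsection{The heat equation has no defect}
Let $\T$ be smooth and nondecreasing, with $\T'=0$ for large arguments. For $\varphi\in C^1(\overline Q)$ vanishing near $t=T$, put
\[
\nu_\T(\varphi)=\iint\big(\K(\te)\nabla\te\cdot\nabla(\T'(\te)\varphi)-\T(\te)\varphi_t-R\T'(\te)\varphi\big)-\int_0^T\!\!\int_{\partial\Omega}h\T'(\te)\varphi-\io\T(\te_0)\varphi(0).
\]
By Lemma \ref{Lren}, $\nu_\T(\varphi)\ge0$ for $\varphi\ge0$.

We may now test \eqref{mom} by $\vv$ and \eqref{pf} by $\chi_t$. Subtracting the results from \eqref{en} gives
\begin{equation}\label{mass}
\io\te(t)\le\io\te_0+\int_0^t\!\!\io R+\int_0^t\!\!\int_{\partial\Omega}h\qquad\text{for a.a. }t.
\end{equation}
Let $\T_k$ be concave, equal to the identity on $[0,k]$, and constant on $[k+1,\infty)$. If $\varphi=\varphi(t)$ is nonincreasing, then \eqref{mass} and $\T_k''\le0$ imply $\limsup_k\nu_{\T_k}(\varphi)\le0$. Hence both $\nu_{\T_k}(\varphi)$ and $\iint\varphi|\T_k''(\te)|\K(\te)|\nabla\te|^2$ tend to $0$.

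For large $k$ the function $C\T_k-\T$ is nondecreasing, so $0\le\nu_\T\le C\nu_{\T_k}$. Therefore $\nu_\T=0$.

Next let $\T'\ge0$ be Lipschitz and eventually constant. Applying the above to a smoothing of $\T'\T_k'$ and passing to the limit gives, for a.a.\ $t$,
\begin{equation}\label{ren}
\io\T(\te(t))+\int_0^t\!\!\io\T''(\te)\K(\te)|\nabla\te|^2=\io\T(\te_0)+\int_0^t\!\!\io R\T'(\te)+\int_0^t\!\!\int_{\partial\Omega}h\T'(\te).
\end{equation}

\subsection{Boundedness of the temperature}
Set
\[
X_\al(\te)=\sup_t\io\te^{1+\al}+\|\te^{(1+\kappa+\al)/2}\|^2_{L^2H^1},\qquad q(\al)=\kappa+\tfrac53(1+\al).
\]
The H\"older and Sobolev inequalities give
\begin{equation}\label{emb}
\iint\te^{q(\al)}\le CX_\al(\te)^{5/3}.
\end{equation}
Because $\te\in L^\infty L^1$, Poincar\'e's inequality bounds the $H^1$-norm of any positive power of $\te$ by the $L^2$-norm of its gradient, up to constants.

\begin{proposition}\label{Pcrit}
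If $\te\in L^q(Q)$ with $q>\max\{2,(5-3\kappa)/2\}$, then $\te$ is bounded. The bound depends on the solution only through the norms of $\te$ in $L^q(Q)$ and $L^\infty L^1$, and through the quantities in Lemma \ref{Lmom}.
\end{proposition}
\begin{proof}
By \eqref{M1} and Proposition \ref{Pchi}(a), $R\in L^{q/2}(Q)$. Suppose that $q<5$, and put
\[
q_1=\frac{(5+3\kappa)q}{10-2q},\qquad\al=q_1\Big(1-\frac2q\Big),\qquad\text{so that }q_1=q(\al).
\]
Use \eqref{ren} with $\T'(\te)=(\te\wedge n)^\al$. By \eqref{emb} and the trace theorem, $X=X_\al(\te\wedge n)<\infty$ satisfies
\[
X\le C\big(1+X^{\frac53(1-\frac2q)}+X^{\frac{\al}{1+\kappa+\al}}\big).
\]
Both exponents are less than $1$, so $\te\in L^{q_1}(Q)$. The ratio $q_1/q$ exceeds $1$ and increases with $q$. After finitely many steps we reach some $q>5$.

Now $R\in L^{q/2}(Q)$ with $q/2>5/2$. De Giorgi's iteration \cite[Ch.~III]{LSU}, based on \eqref{ren} with $\T'(\te)=(\te\wedge n-k)^+$, bounds $\te$.
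\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}: regularity]
We have $L^2H^1\cap L^\infty L^1\subset L^{8/3}(Q)$ and $8/3>5/2$. Hence $\te$ is bounded, and $R\in L^q(Q)$ for all $q<\infty$. Since $\nu_\T=0$, $\te$ is a weak solution of \eqref{heat}. By the De Giorgi--Nash theorem \cite{LSU}, it is H\"older continuous on $\overline Q$.

Let $U=\int_0^\te\K$. Testing the Steklov average of \eqref{heat} by the time difference quotient of $U$ gives $U\in W^{2,1}_2$. Thus
\[
U_t-\K(\te)\Delta U=\K(\te)R,\qquad\partial_nU=h.
\]
The coefficient is continuous and the data are compatible. By \cite{DHP}, $U$, and hence $\te$, belongs to $W^{2,1}_q$ for all $q<\infty$.

Next, \eqref{M2} with $s=p$ and large $r$ shows that $\nabla\vv$ is bounded. So $F$ is bounded and $F_t\in L^q(Q)$ for all $q<\infty$. Proposition \ref{Pchi}(b) gives $\chi_t\in L^\infty(Q)$.

If $\mu=1$, then \eqref{LS} bounds $A\chi$, $\zeta$ and $\xi$. If $\mu=0$, then $A\chi+\xi$ is bounded. Each summand is then bounded, by the maximum principle for the Yosida approximation of $\chi+A\chi+\beta(\chi)\ni k$ with $k\in L^\infty(\Omega)$.

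By the boundary regularity theorem for the conormal problem \cite[Theorem 2]{Li}, $\chi(t)$ is bounded in some $C^{1,\delta}(\overline\Omega)$. Hence $\nabla\chi\in C(\overline Q)$. Finally, \eqref{M2} with $r=s=q$ gives $\vv\in W^{2,1}_q$.
\end{proof}

\section{\bf A priori estimates and global existence}\label{s5}

\begin{proposition}\label{Papr}
Assume \eqref{range}. There is $C_*$ such that every strong solution on an interval $(0,T')$ with $T'\le T$ satisfies $\te\le C_*$.
\end{proposition}

The proof consists of six estimates, whose constants depend neither on the solution nor on $T'$. We write $T$ for $T'$, and put
\[
r=1+\kappa+\al,\qquad Y=\te^{r/2},\qquad X_\al=X_\al(\te),\qquad\bJ=\K(\te)\nabla\te.
\]

\step{First estimate}
Since $R\ge-C\te^2$, comparison with an ODE gives $\te\ge c>0$. From \eqref{en},
\begin{equation}\label{E1}
\|\te\|_1+\|\vv\|_2+\|\uu\|_{H^1}+\|\nabla\chi\|_p+\|W(\chi)\|_1\le C.
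\end{equation}
Taking $\varphi=1$ in \eqref{ent} gives $\iint\chi_t^2/\te\le C+\|\chi_t\|_{L^1(Q)}$. Since $\|\chi_t\|_1^2\le\|\te\|_1\io\chi_t^2/\te$, it follows that $\|\chi_t\|_{L^2L^1}\le C$. Hence $\chi$ is bounded in $L^\infty W^{1,p}$ and in a H\"older space on $\overline Q$.

The constants in Lemma \ref{Lmom} are therefore controlled. By Proposition \ref{Pcrit}, it remains to bound $\te$ in $L^q(Q)$ for some $q>\max\{2,(5-3\kappa)/2\}$.

\step{Second estimate [$\kappa>1/3$]}
As in \cite{RR}, test \eqref{heat} by $\te^\al$ with $-1<\al<0$. Using $R\ge-C\te^2$ and \eqref{E1}, we get
\[
\iint\te^{r+2/3}\le C\|Y\|^2_{L^2H^1}\le C+C\iint\te^{2+\al}.
\]
Since $r+2/3>2+\al$, the left-hand side is bounded. For $\al$ near $0$ we have $r+2/3>2$, which settles this case. From now on, $\kappa\le1/3$.

\step{Third estimate}
Put $\ell(\al)=6\al/(5+3\kappa+2\al)$. We claim that
\begin{equation}\label{E3}
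X_\al\le C\quad\text{if }-\tfrac15<\al<0,\quad\text{or if }0<\al<1-\kappa\text{ and }\|\chi_t\|_{L^{2+\ell(\al)}(Q)}\le C.
\end{equation}
Let $E=\exp((1+\al)\chi)$ and test \eqref{heat} by $E\te^\al$. This weight turns the term $\te\chi_t$ into part of a time derivative:
\begin{multline}\label{id}
\frac1{1+\al}\frac d{dt}\io E\te^{1+\al}+\al\io E\te^{\al-1}\K(\te)|\nabla\te|^2\\
=\io E\te^\al(D+g)+\int_{\partial\Omega}hE\te^\al-\io\te^\al\bJ\cdot\nabla E+\rho\io\vv\cdot\nabla(E\te^{1+\al}).
\end{multline}
Since $2p/(p-2)<6$ and $\|Y\|_1\le C$, the term with $\bJ$ is at most
\[
C\|\nabla Y\|_2\|Y\|_{2p/(p-2)}\le\delta\|Y\|_{H^1}^2+C_\delta.
\]

Suppose that $\rho\ne0$, so that $\kappa>1/5$ and $1<r<2$. Set
\[
s=\frac{3r}{r+1},\qquad\eta=\frac{2r}{5r-2},\qquad P=1+\|Y\|_{H^1}^{2/r}+\|\vv\|_{W^{2,s}}.
\]
We have $\|\te\|_{3r}+\|\nabla\te\|_s\le C\|Y\|_{H^1}^{2/r}$. Hence \eqref{M2} yields $\int_0^TP^r\le C(1+X_\al)$. The Gagliardo--Nirenberg inequality and $\|\vv\|_2\le C$ give
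\begin{equation}\label{GN}
\|\vv\|_m\le CP^{\eta(\frac32-\frac3m)}\quad(2\le m<\infty),\qquad\|\nabla\vv\|_m\le CP^{\eta(\frac52-\frac3m)}\quad(2\le m<3r).
\end{equation}
Put $\bar r=r-\eta(5\kappa-1)/2$, so that $\bar r<r$. With $\frac1m=\frac13+\frac\kappa{3r}$, we obtain
\[
\io|\vv||\nabla(E\te^{1+\al})|\le C\||\nabla Y|+Y|\nabla\chi|\|_2\,\|\te\|_{3r}^{1+\al-r/2}\|\vv\|_m\le CP^{\bar r}.
\]
If $\al>0$, then with $\frac2m=1-\frac\al{3r}$ we also obtain
\[
\io\te^\al|\nabla\vv|^2\le\|\te\|_{3r}^\al\|\nabla\vv\|_m^2\le CP^{\bar r}.
\]
After integration in time, both terms are at most $\delta X_\al+C_\delta$.

If $\al<0$, the terms with $D,g,h$ in \eqref{id} have the good sign, and $\io\te^{1+\al}\le C$. This proves the first case of \eqref{E3}.

If $\al>0$, the terms with $g,h$ contribute at most $CX_\al^{\al/r}$. The definition of $\ell$ means that $\al/q(\al)+2/(2+\ell(\al))=1$. So \eqref{emb} gives
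\[
\iint\te^\al\chi_t^2\le CX_\al^{5\al/(3q(\al))},
\]
with an exponent less than $1$. If $\rho=0$, then $\nabla\vv$ is bounded in every $L^q(Q)$, since $\te$ does not enter \eqref{mom}. In that case $|\nabla\vv|^2$ is treated like $\chi_t^2$. This proves \eqref{E3}.

\step{Fourth estimate}
Let $\delta_0=\frac13-\frac1p>0$ and $p'=p/(p-1)$. Suppose that $X_\al\le C$ for some $\al$ with $-\min\{\delta_0,\frac15\}<\al<1-\kappa$. We have $|\bJ|\le C\te^{-\al}Y|\nabla Y|$ and $\frac1{p'}=\frac12+\frac16+\delta_0$. Also, \eqref{E1} gives $\|\te^{-\al}1_{\{\te>M\}}\|_{1/\delta_0}\le CM^{-\al-\delta_0}$. Therefore, for $M\ge1$,
\begin{equation}\label{EJ}
\|\bJ1_{\{\te\le M\}}\|_{L^2(Q)}\le CM^{(1+\kappa-\al)/2},\qquad\|\bJ1_{\{\te>M\}}\|_{L^1L^{p'}}\le CM^{-\al-\delta_0}.
\end{equation}
Put
\[
B=1+\|\nabla\vv\|_2^2+|\rho|\big(\|\te\vv\|_{3/2}+\|\vv\cdot\nabla\te\|_1\big).
\]
If $\rho\ne0$, then \eqref{GN} gives $B\le C(P^{2\eta}+P\|\vv\|_{s'})\le CP^{2\eta}$, where $s'=s/(s-1)$. Hence
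\begin{equation}\label{EB}
\int_0^TB^{(3+5\kappa+5\al)/4}\le C.
\end{equation}
Taking $\al<0$ close to $0$, we see that $B$ and $\|\bJ\|_{p'}$ are bounded in $L^1(0,T)$. The same is true if $\rho=0$. Now \eqref{id} with $\al=0$ bounds $\iint D$. Altogether,
\begin{equation}\label{EL}
\Lambda:=B+\|\bJ\|_{p'}+\|\chi_t\|_2^2\ \text{ is bounded in }L^1(0,T),\qquad|O_\la|\le C\la^{-2}.
\end{equation}

\step{Fifth estimate}
Apply Lemma \ref{Lsun}, for $\la\geq\la_0$, with $F_0=-\gamma(\chi)$ and the convex potential
\[
G(x,t,y)=\ee\,b(y)+\te\exp(\chi(x,t)-y).
\]
Then
\[
G_t(\chi)-G_t(\psi)=(b(\chi)-b(\psi))\ee_t+(\te_t+\te\chi_t)(1-\exp(-\sigma z)).
\]
Substitute $\te_t+\te\chi_t=\dive\bJ+D+g-\rho\te\dive\vv$ and integrate by parts in space. With $\bar p=\min\{p,5\}$, the right-hand side of \eqref{sun} is at most
\begin{equation}\label{rhs}
C\int_t^\tau\Big(\|z_t\|_1+\io\chi_t^2z+\io|\bJ||\nabla z|+B\|z\|_{W^{1,\bar p}}\Big).
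\end{equation}
Absorbing the first term gives
\[
H(t)\le C\int_t^\tau\Lambda\,(1+\|\nabla z\|_p).
\]
On the other hand, \eqref{E1} gives $H(t)\ge c\|\nabla z(t)\|_p^p-C$. Hence $\sup_t\|z(t)\|_{W^{1,p}}\le C$, uniformly in $\tau$ and $\la$.

Now take $\tau=T$. Since $\chi$ is bounded, $z(t)$ does not change if $T$ is replaced by $\min\{T,t+C/\la\}$. So \eqref{Hlow} gives, for a.a.\ $t$,
\[
\|\nabla z(t)\|_p^p\le C\int_t^{\min\{T,t+C/\la\}}\Lambda+C\io(1+|\chi_t|)z(t).
\]
Integrating in time and using \eqref{EL}, we find $\iint|\nabla z|^p\le C/\la$. As $z$ vanishes outside $O_\la$, it follows that
\begin{equation}\label{Ez}
\|\nabla z\|_{L^2(Q)}\le C\la^{-1/3}|O_\la|^{1/6},\qquad\|z\|_{L^nW^{1,\bar p}}\le C\la^{-1/n}\quad\text{for }n\ge5.
\end{equation}

\step{Sixth estimate}
Let $\al_*=(1-3\kappa)/2$. Suppose that, for some $\al\in[0,\al_*]$ and each admissible $\sigma$,
\begin{equation}\label{ind}
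|O_\la|\le C\la^{-2-\ell},\qquad\ell=\ell(\al).
\end{equation}
This holds for $\al=0$ by \eqref{EL}. We show that the exponent improves by some $\delta>0$ independent of $\al$.

By \eqref{E3} and \eqref{ind}, $X_{\al'}\le C$ for $\al'<\al$ close to $\al$. By \eqref{sun} and \eqref{rhs},
\begin{equation}\label{NN}
N(\la)\le C|O_\la|+C\|z\|_{L^\infty(Q)}\big(N(\la)+\la^2|O_\la|\big)+C(I_1+I_2),
\end{equation}
where $I_1=\iint|\bJ||\nabla z|$ and $I_2=\int_0^TB\|z\|_{W^{1,\bar p}}$.

For $I_1$, estimates \eqref{EJ} and \eqref{Ez} give
\[
I_1\le CM^{(1+\kappa-\al')/2}\la^{-2/3-\ell/6}+CM^{-\al'-\delta_0}.
\]
Put $\nu=6/(5+3\kappa+2\al)$. Then $\ell=\nu\al$, and $\nu\ge1$ because $\al\le\al_*$. Moreover,
\[
\nu\frac{1+\kappa-\al}2-\frac23-\frac\ell6=-\ell-\frac{\nu-1}3\le-\ell.
\]
Choose $M=\la^{\nu-\delta_0/2}$. For $\al'=\al$, the two exponents of $\la$ would be at most $-\ell-\delta_0/8$ and $-\ell-\delta_0/2$. Taking $\al'$ close to $\al$, we get $I_1\le C\la^{-\ell-\delta_0/9}$.

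For $I_2$, first let $\rho\ne0$. Then $\al<1/5$ and $\kappa+\al<2/5$. By \eqref{EB} and \eqref{Ez}, $I_2\le C\la^{-1/n}$, where
\[
\frac1n=1-\frac4{3+5\kappa+5\al'}<\frac15.
\]
For $\al'$ close to $\al$ this gives a uniform gain, since
\[
1-\frac4{3+5\kappa+5\al}-\frac{4(5\kappa-1)}{25}\ \ge\ \frac{5\al}{4+5\al}\ \ge\ \frac{6\al}{28/5+2\al}\ \ge\ \ell.
\]
If $\rho=0$, the terms that we collected in $I_2$ are directly bounded by
\[
C\iint\big((1+|\nabla\vv|^2+|\nabla\uu|^2)z+|\nabla z|\big)\le C|O_\la|^{1/2}\le C/\la,
\]
while $\ell\le1/2$.

By \eqref{zinf} and \eqref{EL}, $\|z\|_{L^\infty(Q)}\to0$ uniformly as $\la\to\infty$. Thus \eqref{lev} and \eqref{NN} give
\[
\la^2|O_{2\la}|\le o(1)\,\la^2|O_\la|+C\la^{-\ell-\delta}.
\]
Iteration over dyadic values of $\la$ yields $|O_\la|\le C\la^{-2-\ell-\delta}$, as claimed.

After finitely many steps, \eqref{E3} bounds $X_\al$ for some $\al>\al_*$. Since $q(\al_*)=(5-3\kappa)/2\ge2$, inequality \eqref{emb} gives the required bound in $L^q(Q)$. Proposition \ref{Papr} is proved. \qed

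\begin{proof}[Proof of Theorem \ref{T1}: existence]
For $\kappa>1$, combine Theorem \ref{TRR} with Section \ref{s4}. For $\kappa\le1$, choose $N>\max\{C_*,\max\te_0\}$ and replace $\K$ by $\K(\te)+((\te-N)^+)^2$. This function satisfies Hypothesis (I) with exponent $2$, so the modified problem has a strong solution on $(0,T)$.

Its temperature is continuous. Until the temperature reaches $N$, it solves the original problem, so $\te\le C_*<N$. Hence $N$ is never reached.
\end{proof}

\section{\bf Uniqueness}\label{s6}

Consider two strong solutions with the same data, indexed by $1$ and $2$. A tilde denotes the difference of a quantity between the first and the second. Constants may depend on both solutions. We put
\[
w=\chi_t,\qquad\g=|\nabla\chi|,\qquad\bV=\g^{(p-2)/2}\nabla\chi,\qquad\eta(t)=\int_0^t\|\wt F\|_\infty.
\]
Each $F$ is continuous, and $F_t,\nabla F\in L^q(Q)$ for all $q<\infty$. We use the standard inequalities
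\[
|\wt\bV|^2\simeq\wt\bS\cdot\nabla\wt\chi\simeq\tfrac1p(\g_1^p-\g_2^p)-\bS_2\cdot\nabla\wt\chi,\qquad|\wt\bS|\le C|\wt\bV|.
\]
We denote by $Q_r$ the intersection of $Q$ with any cylinder of radius $r$ and time length $2r^2$, where $r$ is bounded. We fix a smooth nondecreasing $j$ with $j=0$ on $[0,1]$ and $j=1$ on $[2,\infty)$.

\subsection{Comparison and local estimates}
\begin{lemma}\label{Lcomp}
We have $\|\wt\chi(t)\|_\infty\le\eta(t)$.
\end{lemma}
\begin{proof}
If $\mu=0$, test the difference of the flow rules by $(\wt\chi-\eta)^+$ and use symmetry.

Let $\mu=1$. By symmetry, it suffices to exclude that $\wt\chi-\eta(t)-\delta/(T-t)$ has a positive maximum for some $\delta>0$. Suppose that it does. As for viscosity solutions, double the time variable and let $(x_0,s_0,t_0)$ maximize
\[
\chi_1(x,s)-\chi_2(x,t)-\eta(t)-\frac\delta{T-t}-\frac n2(s-t)^2.
\]
For large $n$ we have $s_0,t_0\in(0,T)$ and $\|F_1(s_0)-F_1(t_0)\|_\infty<\delta/(2T^2)$. Put $c=n(s_0-t_0)$ and
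\[
\pi_1(s)=c(s-s_0)+2n(s-s_0)^2,\qquad\pi_2(t)=c(t-t_0)-2n(t-t_0)^2-\eta(t)-\frac\delta{T-t}.
\]
Then $(\chi_1-\pi_1)(x,s)-(\chi_2-\pi_2)(x,t)$ attains its maximum only when $(s,t)=(s_0,t_0)$. Let $\mathcal K$ be the compact set of the corresponding points $x$. On $\mathcal K$ we have $\chi_1(s_0)>\delta/T$. Since $\chi_1$ is nonincreasing in time, $c\le0$, and so $\pi_2'(t_0)<0$.

Choose short closed intervals $I_1,I_2$ centred at $s_0,t_0$ such that $\pi_2'<0$ on $I_2$, $\chi_1>0$ on $\mathcal K\times I_1$, and
\begin{equation}\label{gap}
\max_{I_1}(F_1-\pi_1')<\min_{I_2}(F_2-\pi_2')\quad\text{in }\overline\Omega.
\end{equation}
Set $\phi_1=\max_{I_1}(\chi_1-\pi_1)$ and $\phi_2=\min_{I_2}(\chi_2-\pi_2)$. Let $\varphi=(\phi_1-\phi_2-k)^+$, with $k$ slightly below the maximum of $\phi_1-\phi_2$. On the support of $\varphi$, neither extremum is attained at an endpoint, and $\chi_1>0$ throughout $I_1$.

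For small $\theta>0$ we can therefore apply Lemma \ref{Lrun} on $I_1$ to $\omega=\chi_1-\pi_1$ and $\phi=\phi_1-\theta\varphi$. Where $m_t>0$ we have $A\chi_1\le F_1-w_1\le F_1-\pi_1'$. Dividing by $\theta$ and letting $\theta\to0$ gives
\[
\langle A\phi_1,\varphi\rangle\le\io\varphi\max_{I_1}(F_1-\pi_1').
\]
Apply the lemma in the same way to $\omega=\pi_2-\chi_2$. Where $m_t>0$ we now have $w_2<\pi_2'<0$. So $\zeta_2=\xi_2=0$ and $A\chi_2\ge F_2-\pi_2'$ there. Thus
\[
\langle A\phi_2,\varphi\rangle\ge\io\varphi\min_{I_2}(F_2-\pi_2').
\]
Since $\langle A\phi_1-A\phi_2,\varphi\rangle\ge0$, this contradicts \eqref{gap}.
\end{proof}

The second estimate below is a unidirectional counterpart of the weighted Hessian bounds of \cite{DS}.

\begin{lemma}\label{Lmor}
Every strong solution satisfies $\iint_{Q_r}|\bV_t|^2\le Cr^3$. If $\mu=1$, and $\mathsf H$ is positively homogeneous of degree $p-2$ and $C^1$ away from $0$, then also
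\[
\iint_{Q_r}|\nabla(w\,\mathsf H(\nabla\chi))|^2\le Cr^3.
\]
\end{lemma}
\begin{proof}
\textbf{Step 1.} Let $0\le\omega\in C^1(\overline Q)$. Subtract \eqref{pf} at time $t$ from \eqref{pf} at time $s$, test by $w(s)\omega(t)$, and integrate over $s\in(t,t+k)$. The terms with $\zeta$ and $\xi$ are nonnegative, the latter by convexity of $\widehat\beta$. Using \eqref{chain}, we get
\begin{multline*}
c\io\omega(t)|\bV(t+k)-\bV(t)|^2\le\int_t^{t+k}\!\!\io\Big(\frac{w(t)^2-w(s)^2}2+w(s)(F(s)-F(t))\Big)\omega(t)\\
-\int_t^{t+k}\!\!\io w(s)(\bS(s)-\bS(t))\cdot\nabla\omega(t).
\end{multline*}
Integrate over $t\in(0,T-k)$ and divide by $k^2/2$. The choice $\omega=1$ shows that $\bV_t\in L^2(Q)$, and then $|\bS_t|\le C\g^{(p-2)/2}|\bV_t|$. Letting $k\to0$ gives
\begin{equation}\label{cacc}
c\iint\omega|\bV_t|^2\le\iint\big(\tfrac12w^2\omega_t+wF_t\omega-w\bS_t\cdot\nabla\omega\big)+C\io\omega(0).
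\end{equation}
By density, this holds for all $0\le\omega\in H^1(Q)$. Let $\varphi$ be a cut-off function between $Q_r$ and $Q_{2r}$. The choice $\omega=\varphi^2$ proves the first assertion.

\step{Step 2} Let $\mu=1$. On the relatively open set $\{\g>0\}\subset\overline Q$, the operator $A$ is locally uniformly elliptic. Hence $\nabla^2\chi$ is locally square integrable there, up to the boundary. On the same set, $\g^{(p-2)/2}|\nabla w|\le|\bV_t|$. Put
\begin{gather*}
\tau(\g)=\g^{p-4}j(\g/\delta),\qquad\mathbf T=\tau(\g)\nabla\chi,\qquad\Psi=\int_0^{\g}s\tau(s)\,ds,\\
\mathbf X=\varphi^2w^2\mathbf T,\qquad I=\iint\varphi^2w^2\g^{p-2}\tau|\nabla^2\chi|^2.
\end{gather*}
Since $p>3$, the quantities $\mathbf T$, $\Psi$ and $\g^2\tau$ are bounded uniformly in $\delta$. As functions of $\nabla\chi$, the fields $\bS$ and $\mathbf T$ have symmetric Jacobians. These are bounded below by $\g^{p-2}$ and by $\min\{1,p-3\}\tau$, respectively. Thus
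\[
\tr(\nabla\bS\nabla\mathbf T)\ge c\,\g^{p-2}\tau|\nabla^2\chi|^2.
\]

The fields $\bS$ and $\mathbf X$ are tangent to $\partial\Omega$. By the polarized form of \cite[Theorem 3.1.1.1]{Gr},
\[
\io\tr(\nabla\bS\nabla\mathbf X)\le\io\dive\bS\,\dive\mathbf X+C\int_{\partial\Omega}|\bS||\mathbf X|.
\]
On $\{w\ne0\}$ we have $\dive\bS=w-F$, and on $\{w=0\}$ we have $\dive\mathbf X=0$. Hence the first integral on the right equals $\io\mathbf X\cdot\nabla(F-w)$. Since $\mathbf T\cdot\nabla w=\Psi_t$, Young's inequality and Step 1 give
\[
cI\le Cr^3+C\iint\g^p\tau|\nabla(\varphi w)|^2-\iint\varphi^2w^2\Psi_t\le Cr^3-\iint\varphi^2w^2\Psi_t.
\]
For the last term, use \eqref{cacc} with $\omega=\varphi^2\Psi$:
\[
-\iint\varphi^2w^2\Psi_t\le Cr^3+2\iint\varphi^2|w||\bS_t||\nabla\Psi|\le Cr^3+C(r^3I)^{1/2}.
\]
So $I\le Cr^3$. Letting $\delta\to0$ gives
\[
\iint_{Q_r\cap\{\g>0\}}w^2\g^{2p-6}|\nabla^2\chi|^2\le Cr^3.
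\]
The gradient of $w\,\mathsf H(\nabla\chi)j(\g/\delta)$ is bounded by $C(|\bV_t|+|w|\g^{p-3}|\nabla^2\chi|)$, uniformly in $\delta$. The second assertion follows.
\end{proof}

\subsection{The difference of the heat sources}
\begin{lemma}\label{Lflux}
Let $\phi\in C^{2,1}(\overline\Omega\times[0,t_0])$ vanish at $t=t_0$ and outside some $Q_r$. Suppose that
\[
|\phi|+r|\nabla\phi|+r^2(|\phi_t|+|\nabla^2\phi|)\le1.
\]
Then
\[
\Big|\int_0^{t_0}\!\!\io(w_1A\chi_1-w_2A\chi_2)\phi\Big|\le C\eta(t_0)r^3.
\]
\end{lemma}
\begin{proof}
Write $\eta=\eta(t_0)$, and restrict all integrals to $t\le t_0$. The integrand is bounded, so we may assume that $\eta\le r^2$. Test the bounded function $A\chi_1-A\chi_2$ by $\wt\chi$ times the square of a spatial cut-off. By Lemma \ref{Lcomp},
\begin{equation}\label{ell}
\sup_{t\le t_0}\int_{B_{2r}\cap\Omega}|\wt\bV(t)|^2\le C\eta r^3.
\end{equation}
By \eqref{chain}, the integral to be estimated is $I_1+I_2+I_3$, where
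\begin{align*}
I_1&=-\iint\big(\tfrac1p(\g_1^p-\g_2^p)-\bS_2\cdot\nabla\wt\chi\big)\phi_t,\\
I_2&=\iint\bS_2\cdot(\wt\chi_t\nabla\phi-\phi_t\nabla\wt\chi)=-\iint\wt\chi\,(\partial_t\bS_2\cdot\nabla\phi+\phi_tA\chi_2),\\
I_3&=\iint w_1\wt\bS\cdot\nabla\phi.
\end{align*}
The identity for $I_2$ holds for smooth $\phi$, because the mixed derivatives cancel, and hence in general by approximation. By \eqref{ell}, $|I_1|\le C\eta r^3$. By Lemma \ref{Lmor}, $\iint_{Q_r}|\partial_t\bS_2|\le Cr^4$, so $|I_2|\le C\eta r^3$.

If $\mu=0$, test the difference of the flow rules by $\wt\chi$ times the square of a space-time cut-off. This gives $\iint_{Q_r}|\wt\bV|^2\le C\eta^2r^3$, and hence $|I_3|\le C\eta r^3$.

If $\mu=1$, that test gives no sign for $\wt\zeta$, and we argue differently. Put $\bU=\g^{p-3}\nabla\chi$ and
\[
\mathcal Q=\wt\bU\cdot\nabla\wt\chi\simeq(\g_1+\g_2)^{p-3}|\nabla\wt\chi|^2.
\]
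Let $\mathsf H$ be the Jacobian of $y\mapsto|y|^{p-2}y$. Taylor's formula gives $\wt\bS=\mathsf H(\nabla\chi_1)\nabla\wt\chi+O(\mathcal Q)$. In the linear term, integrate by parts to move the gradient off $\wt\chi$. By Lemma \ref{Lmor}, its contribution to $I_3$, including the boundary integral, is at most $C\eta r^3$. It remains to prove
\begin{equation}\label{Q}
\iint_{Q_r}(|w_1|+|w_2|)\mathcal Q\le C\eta r^4.
\end{equation}

Since $w_1,w_2\le0$, we have
\[
(|w_1|+|w_2|)\mathcal Q=-2(w_1\bU_1-w_2\bU_2)\cdot\nabla\wt\chi+\wt\chi_t\Pi,
\]
where
\[
\Pi=\g_1^{p-1}-\g_2^{p-1}+\bU_2\cdot\nabla\chi_1-\bU_1\cdot\nabla\chi_2.
\]
Define $\Pi'$ by multiplying the last two terms of $\Pi$ by $j(\g_1/(\delta\g_2))\,j(\g_2/(\delta\g_1))$. For a small fixed $\delta$ we have $|\Pi-\Pi'|\le\mathcal Q/2$. Hence
\[
\tfrac12(|w_1|+|w_2|)\mathcal Q\le-2(w_1\bU_1-w_2\bU_2)\cdot\nabla\wt\chi+\wt\chi_t\Pi'.
\]
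As a function of $(\bV_1,\bV_2)$, $\Pi'$ is $C^1$, homogeneous of degree $2(p-1)/p>1$, and zero on the diagonal. Therefore
\[
|\Pi'|\le C|\wt\bV|,\qquad|\Pi'_t|\le C(|\partial_t\bV_1|+|\partial_t\bV_2|).
\]
Multiply the inequality for $\mathcal Q$ by a spatial cut-off, and integrate over $\Omega$ and over the time interval of $Q_r$. Integrate the first term by parts in space, and the second in time. Lemma \ref{Lmor} and \eqref{ell} bound the result by $C\eta(r^4+\eta^{1/2}r^3)$. This proves \eqref{Q}.
\end{proof}

\subsection{Conclusion of the proofs of Theorems \ref{T1} and \ref{T2}}
Let $y(t)$ and $m(t)$ be the suprema of $|\wt\te|$ and $|\nabla\wt\uu|$ over $\Omega\times(0,t)$. Then
\begin{equation}\label{U0}
\eta'\le C(y+\eta+m).
\end{equation}
Fix an integer $N\ge1$.

\step{Step 1: the temperature}
Multiplying \eqref{pf} by $w$ gives
\[
w^2-\te w=-wA\chi-\partial_tW(\chi)-\ee\,\partial_tb(\chi).
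\]
Hence $\wt R=R_0-R_1$, where
\[
R_1=w_1A\chi_1-w_2A\chi_2+\Xi_t\in L^\infty(Q),\qquad\Xi=W(\chi_1)-W(\chi_2)+\ee_2(b(\chi_1)-b(\chi_2)),
\]
and $|R_0|\le C(|\wt\te|+|\wt\chi|+|\nabla\wt\uu|+|\nabla\wt\vv|)$. Since $\xi_1,\xi_2$ are bounded, $|\Xi|\le C\eta$. The proof of \eqref{M1}, applied to the difference of the momentum equations, gives
\[
\|R_0\|_{L^3(\Omega\times(0,t))}\le C(y+\eta)(t).
\]

The function $k=\int_0^1\K(\te_2+s\wt\te)\,ds$ is positive and H\"older continuous, and
\[
\wt\te_t-\Delta(k\wt\te)=\wt R,\qquad\partial_n(k\wt\te)=0.
\]
Let $\Gamma$ be the Neumann Green function of the backward operator $\partial_t+k\Delta$, with pole $(x_0,t_0)$. Then $\wt\te(x_0,t_0)=\int_0^{t_0}\io\Gamma\wt R$. Put $d=(|x-x_0|^2+t_0-t)^{1/2}$. The Gaussian bounds for nondivergence operators with H\"older coefficients \cite[Ch.~VI]{GM} imply
\[
|\Gamma|+d|\nabla\Gamma|+d^2(|\Gamma_t|+|\nabla^2\Gamma|)\le Cd^{-3}.
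\]
In particular, the norm of $\Gamma$ in $L^{3/2}(\Omega\times(0,t_0))$ is at most $Ct_0^{1/6}$.

Decompose $\Gamma$ by a smooth dyadic partition of unity in $d$. By Lemma \ref{Lflux} and $|\Xi|\le C\eta$, each piece contributes at most $C\eta(t_0)$ to $\iint\Gamma R_1$. There are at most $CN$ pieces with $d\gtrsim2^{-N}$. The remaining part contributes at most $C4^{-N}$. Therefore
\[
y(t)\le C\big(N\eta(t)+4^{-N}+t^{1/6}(y+\eta)(t)\big).
\]
For $t\le t_*$, with $t_*>0$ independent of $N$, we obtain
\begin{equation}\label{U1}
y\le C(N\eta+4^{-N}).
\end{equation}

\step{Step 2: the velocity}
We have
\[
\wt\vv_t-\dive(a(\chi_1)\mathbb V\eps(\wt\vv))=\dive\mathbf H,\qquad|\mathbf H|\le\mathsf h:=C(y+\eta+m)(t_0)\quad\text{for }t\le t_0.
\]
Extend $\wt\vv$ and $\mathbf H$ by zero, and $\chi_1$ by $\chi_0$, to negative times. Split $\mathbf H$ into its restrictions to the dyadic shells $\{r\le d<2r\}$ with $r\ge2^{-N}$, and to the core $\{d<2^{-N}\}$. Split $\wt\vv$ accordingly.

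By the energy estimate, a piece of scale $r$ has gradient of $L^2$-norm at most $C\mathsf hr^{5/2}$. A shell piece solves the homogeneous system in $\{d<r\}$. The local gradient estimate for H\"older coefficients, valid up to the Dirichlet boundary \cite{Sc}, bounds its gradient by $C\mathsf h$ on $\{d<r/2\}$.

So the mean of $|\nabla\wt\vv|$ over $\{d<2^{-N-1}\}$ is at most $CN\mathsf h$. Since $\nabla\wt\vv$ is H\"older continuous, there is $\delta\in(0,1)$ with
\begin{equation}\label{U2}
\|\nabla\wt\vv(t)\|_\infty\le CN(y+\eta+m)(t)+C2^{-\delta N}.
\end{equation}

\step{Step 3: Gronwall's lemma}
By \eqref{U0}--\eqref{U2}, the function $Z=N\eta+m$ satisfies
\[
Z(t)\le CN\int_0^t(Z+2^{-\delta N}),\qquad\text{hence}\qquad Z(t)\le2^{-\delta N}\exp(CNt).
\]
Let $N\to\infty$. Then $\eta=m=y=0$ for $t<\min\{t_*,\delta\log2/C\}$. The length of this interval depends only on the global norms of the two solutions, so the argument can be repeated up to $T$.

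This proves uniqueness of strong solutions. Together with Sections \ref{s4} and \ref{s5}, it completes the proofs of Theorems \ref{T1} and \ref{T2}. \qed

\appendix
\section{\bf An auxiliary chain rule}

\begin{lemma}\label{Lren}
For an entropic solution, the functional $\nu_\T$ of Section \ref{s4} satisfies $\nu_\T(\varphi)\ge0$ whenever $\varphi\ge0$.
\end{lemma}
\begin{proof}
Put $f(L)=\T(\exp L)$. Then $f'\ge0$, and $f'(L)=0$ for $L$ larger than some $k$. The claim is \eqref{ent} tested formally by $f'(L)\varphi$. Care is needed because the flux $\mathbf G=\K(\te)\nabla L$ need not be square integrable.

Set $Y=\te^{\kappa/2}$ and $G=Y|\nabla L|$. Taking $\varphi=1$ in \eqref{ent} shows that $G\in L^2(Q)$. Moreover,
\[
|\mathbf G|\le CYG,\qquad|\nabla Y|+|\nabla L|\le CG.
\]
The claim is local. Near $\partial\Omega$, flatten the boundary by a volume-preserving chart and reflect evenly. This preserves the displayed bounds, and turns the boundary term into a measure on a plane.

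For a small fixed $r_0$, convolve \eqref{ent} in space with the probability density
\[
\varrho_\delta(x)=c_\delta\big(\exp(-|x|/\delta)-\exp(-r_0/\delta)\big)^+.
\]
We denote convolution by a subscript $\delta$. The mollified inequality bounds $\partial_tL_\delta$ from below by an integrable function. Since $f$ is nondecreasing, we may multiply it by $f'(L_\delta)\varphi$ and use the chain rule in time. We have $L_\delta\to L$ locally in $L^2H^1$, so all terms converge, with the possible exception of $f''(L_\delta)\nabla L_\delta\cdot\mathbf G_\delta$.

This term vanishes unless $L_\delta\le k$. Consider a point where $L_\delta\le k$. Since $L$ is bounded below and $|\nabla\varrho_\delta|\le\varrho_\delta/\delta+C$, we have $|\nabla L_\delta|\le C/\delta$ there. By Markov's inequality, $Y\le C$ on a set of measure at least $1/2$ for the density $\varrho_\delta$ centred at that point.

The density $\varrho_\delta$ is log-concave. Its Poincar\'e constant is therefore at most a multiple of its second moment \cite{Bo}, hence at most $C\delta^2$. This gives $(Y^2)_\delta\le C+C\delta^2(G^2)_\delta$ at the point considered. Consequently,
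\[
|f''(L_\delta)\nabla L_\delta\cdot\mathbf G_\delta|\le C|\nabla L_\delta|\big(1+\delta(G^2)_\delta^{1/2}\big)(G^2)_\delta^{1/2}\le C(G^2)_\delta.
\]
The right-hand side converges in $L^1$, and Vitali's theorem concludes the proof.
\end{proof}

\end{document}
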